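\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[inline]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\xs}{x^{\star}}
\newcommand{\UP}{U_{\mathrm{P}}}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries Strong NP-Completeness of Continuous\\ Contract Design over Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal offers an agent a share of the reward, and the agent responds by distributing effort over a polymatroid at a separable quadratic cost. Klimm, Lippke, and Warode proved that choosing the best share is NP-hard for cut-based rank functions with exponentially large data, and they asked whether the hardness is strong. We show that it is. The problem is NP-complete for graphic matroids of simple graphs, even if every reward is $1$ or $2$ and the cost coefficients and the utility threshold are polynomially bounded integers. The same holds for transversal matroids and, with two other reward values, for cut-based rank functions. Such instances with $n$ activities can have $2^{n^{\Omega(1)}}$ locally optimal contracts. Hence the number of breakpoints of the best response is not polynomial in the numerical data.

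We also determine which restrictions on the number of distinct values remove the hardness. On matroids, an optimal contract can be found in polynomial time if all rewards are equal or if the cost coefficients take a bounded number of values. For cut-based rank functions with binary data, the problem is NP-complete even if all cost coefficients equal $1$.
\end{abstract}

\section{Introduction}

In contract design, a principal cannot observe how an agent works and has to steer the agent through payments for outcomes. Often the agent divides its effort among several activities that compete for the same resources. Economics has long studied such multitask problems with continuous effort~\cite{HM91}, whereas the algorithmic theory has concentrated on finite action sets~\cite{DEFK21,DFT24}.

Klimm, Lippke, and Warode~\cite{KLW26} recently connected the two. In their model with quadratic costs, the agent picks an effort vector $x$ in a polymatroid. Activity $e$ yields the reward $m_ex_e$ and costs $\beta_ex_e^2/2$, where $\beta_e$ is its \emph{curvature}. The principal chooses the share $\alpha$ of the reward that goes to the agent. The best response to a given share is easy to compute, and the principal's problem has a fully polynomial-time approximation scheme. Their main hardness theorem states that exact optimization is nevertheless NP-hard for cut-based rank functions.

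That reduction starts from Subset Sum. Its rewards, reciprocal curvatures, and capacities all grow exponentially, so it leaves room for a pseudo-polynomial algorithm and says nothing about matroids. The authors ask whether the hardness is strong, and they point out that a bound on the number of breakpoints that is polynomial in the numerical data would give a pseudo-polynomial algorithm~\cite[\S6]{KLW26}. This paper settles the question: \emph{Is exact contract design still hard when all data are small integers?}

\begin{description}
\item[Small integer data.] The problem is strongly NP-complete (Theorem~\ref{thm:main}). This holds for the cut-based class of~\cite{KLW26} with two distinct rewards. It also holds for graphic matroids of simple graphs with rewards in $\{1,2\}$, and for transversal matroids with rewards in $\{1,2\}$ in which every activity can use at most two machines. In all three classes, small integer data allow $2^{n^{\Omega(1)}}$ breakpoints and local optima (Corollary~\ref{cor:breakpoints}).

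\item[Equal curvatures.] With binary data, the problem is NP-complete for cut-based rank functions even if $\beta_e=1$ for all $e$ (Theorem~\ref{thm:equal}).

\item[Few distinct values.] The problem is solvable in polynomial time if all rewards are equal. It is also solvable in polynomial time if the number of distinct curvatures is bounded and, in addition, the ranks are small integers or the number of distinct rewards is bounded (Theorem~\ref{thm:few}).
\end{description}

Together, these results give the classification in Table~\ref{tab:class}.

\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
\toprule
& & \multicolumn{3}{c}{number of distinct rewards}\\
distinct curvatures & ranks & one & bounded, at least two & unbounded\\
\midrule
bounded & small & P & P & P\\
bounded & binary & P & P & weakly NP-complete\\
unbounded & small or binary & P & strongly NP-complete & strongly NP-complete\\
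\bottomrule
\end{tabular}
\caption{Complexity for integer cut-based rank functions. Ranks are \emph{small} if they are polynomial in $n$. The entries for small ranks also hold for graphic and for transversal matroids.}\label{tab:class}
\end{table}

\paragraph{Techniques.} We keep the outer plan of~\cite{KLW26}. A \emph{comb} is a curve that stays on one side of a line and touches it at prescribed points. Combs are built by repeated doubling, and two combs are added so that their common contacts solve a number problem. What changes is how a comb is built and how it becomes a contract instance.

The doubling step of~\cite{KLW26} uses arc capacities on exponentially many scales, which a small integer rank function does not have. We therefore build combs from \emph{order constraints} alone, as solution paths of isotonic regression. Two fast nodes act as switches and make the previous path appear in two windows. We do not analyze what happens between the windows. Instead, we add six independent two-node gadgets that align the windows and dominate everything outside them by a Lipschitz bound.

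Order constraints can be expressed by the tight sets of a matroid. It remains to store the large numbers of the regression problem. Each node becomes a group of activities with a common marginal utility. Such a group is described by two numbers, the sums of $1/\beta_e$ over its activities of reward $1$ and of reward $2$. Partial fractions let us prescribe both sums to exponential precision with small integer curvatures. We perturb them slightly, and the comb appears in the principal's utility at the fourth order of the perturbation.

\paragraph{Related work.} The closest work is~\cite{KLW26}, from which we also take the structural facts in Proposition~\ref{prop:facts}. The idea of storing large numbers in sums of fractions with small prime denominators comes from Wojtczak~\cite{Woj18}, who proved that Partition and Knapsack with rational data are strongly NP-complete. Our data are integers, and the fractions arise from the agent's optimality conditions. As in Wojtczak's problems, strong hardness is compatible with an approximation scheme because the objective is not integer-valued; compare~\cite{GJ79}.

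Matroids lead to hard problems in other contract models, for example with sequential actions~\cite{PSX26} or with several agents~\cite{EFMS26}. Here there is one agent, who acts once and has a unique best response.

Exponentially long solution paths are known for parametric cuts~\cite{Car83,ALM22} and for regularization paths~\cite{GJM12}. Isotonic regression is classical~\cite{BBBB72}, and its level sets along a line of data solve the parametric closure problem studied by Eppstein~\cite{Epp18}. Replacing an interaction between two nodes by an auxiliary node with order constraints goes back to the selection problem of Rhys~\cite{Rhy70}. A reduction needs more than a long path, since it must control the objective along the whole path.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Polymatroids and notation.} Let $E$ be a set of $n$ activities, and write $x(S):=\sum_{e\in S}x_e$. A \emph{rank function} is a monotone submodular $f\colon2^E\to\R$ with $f(\emptyset)=0$. It defines the polytope $P(f):=\{x\ge0:x(S)\le f(S)\text{ for all }S\subseteq E\}$. A set $S$ is \emph{tight} for $x$ if $x(S)=f(S)$. We consider three explicitly represented classes.
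\begin{itemize}
\item In a \emph{graphic matroid}, the activities are the edges of a graph, and $f(S)$ is the size of a largest forest in $S$.
\item In a \emph{transversal matroid}, every activity has a set of eligible machines, and $f(S)$ is the largest number of activities of $S$ that can be assigned to distinct eligible machines.
\item A \emph{cut-based} function is given by a digraph on $E$ with nonnegative arc capacities and by weights $\omega\in\Q^E$. The value $f(S)$ is $\omega(S)$ plus the capacity of the arcs leaving $S$. It is a rank function if each $\omega_e$ is at least the capacity entering $e$.
\end{itemize}

\paragraph{Contract model.} An instance consists of a rank function $f$, rewards $m_e\ge0$, and curvatures $\beta_e>0$. For a share $\alpha\in[0,1]$, the \emph{best response} $\xs(\alpha)$ is the unique maximizer of
\[
\alpha\,m^\top x-\frac12\sum_{e\in E}\beta_ex_e^2
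\]
over $P(f)$. The induced reward is $r(\alpha):=m^\top\xs(\alpha)$, and the principal's utility is $\UP(\alpha):=(1-\alpha)r(\alpha)$. The problem \textsc{Contract} asks, for an instance and a threshold $\vartheta$, whether $\max_{\alpha\in[0,1]}\UP(\alpha)\ge\vartheta$.

\paragraph{Best responses.} The \emph{marginal} of $e$ at $x$ is $\rho_e:=\alpha m_e-\beta_ex_e$, and the sets $\{e:\rho_e\ge\theta\}$ with $\theta>0$ are the \emph{level sets}. Put
\[
t(S):=\sum_{e\in S}\frac{m_e}{\beta_e},\qquad b(S):=\sum_{e\in S}\frac1{\beta_e},\qquad F_{\alpha,\theta}(S):=f(S)-\alpha\,t(S)+\theta\,b(S).
\]

\begin{proposition}[{\cite[Proposition~3.1, Theorem~3.3, Lemma~3.4, Theorem~3.6]{KLW26}}]\label{prop:facts}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A point $x\in P(f)$ equals $\xs(\alpha)$ exactly if its marginals are nonnegative and its level sets are tight. Consequently, $r(\alpha)\le\alpha\sum_em_e^2/\beta_e$.
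\item The level set of $\xs(\alpha)$ at $\theta>0$ is the maximal minimizer of $F_{\alpha,\theta}$.
\item The map $\xs$ is continuous and consists of finitely many affine pieces.
\item For rational data, some optimal share is rational, with bit length polynomial in $n$ and in the largest bit length of a reward, a curvature, or a rank value.
\end{enumerate}
\end{proposition}

The shares in $(0,1)$ at which two maximal affine pieces meet are the \emph{breakpoints}. We use that a submodular function can be minimized, and its maximal minimizer found, in polynomial time~\cite{GLS88}.

\section{Exact computation for few distinct values}\label{sec:few}

We first show what a hard instance with small data has to look like. The function $F_{\alpha,\theta}$ sees a set only through the three numbers $f(S)$, $t(S)$, and $b(S)$. If two of them take few values, then only few sets matter, and they can be enumerated. The proof is in Appendix~\ref{app:few}.

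\begin{theorem}\label{thm:few}
Consider rational instances whose rank function can be evaluated in polynomial time. Let $d_m$ and $d_\beta$ be the numbers of distinct rewards and of distinct curvatures. An optimal share can be computed in time polynomial in the input length and in $N$, where
\begin{enumerate}[label=(\roman*)]
\item $N=n+1$ if $d_m=1$,
\item $N=(n+1)^{d_md_\beta}$ for every instance,
\item $N=(f(E)+1)(n+1)^{d_\beta}$ if $f$ is integer-valued.
\end{enumerate}
\end{theorem}

Unless $\mathrm P=\mathrm{NP}$, strong hardness therefore requires at least two rewards and an unbounded number of curvatures. The next section shows that this is enough.

\section{Hardness for quadratic costs}\label{sec:hard}

The following theorem is our main result. Its proof is completed in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
\textsc{Contract} is strongly NP-complete. More precisely, it is NP-complete for each of the following classes, even if the threshold and all numbers in the instance are integers bounded by a fixed polynomial in $n$:
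\begin{enumerate}[label=(\roman*)]
\item graphic matroids of simple graphs, with rewards in $\{1,2\}$;
\item transversal matroids with at most two eligible machines per activity, with rewards in $\{1,2\}$;
\item cut-based rank functions, with two distinct rewards.
\end{enumerate}
\end{theorem}

The reduction starts from Partition and passes through isotonic regression. This section states its steps, and Appendix~\ref{app:hard} proves them.

\subsection{Combs from order constraints}

\begin{definition}
An \emph{order system} consists of a digraph $(V,A)$ without loops or repeated arcs, positive integer \emph{weights} $w_v$, and \emph{forces} $y_v(\lambda)=a_v\lambda+c_v$ with $a_v\in\Z$ and $c_v\in\Q$. A vector $u\in\R^V$ is \emph{feasible} if $u_v\le u_{v'}$ for all $(v,v')\in A$. For $\lambda\in\R$, the \emph{solution} $u(\lambda)$ is the feasible vector that minimizes
\[
\sum_{v\in V}\Bigl(\frac{w_v}2u_v^2-y_v(\lambda)u_v\Bigr),
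\]
and the \emph{output} is $g(\lambda):=a^\top u(\lambda)$. The system is \emph{paired} if the nodes with a nonzero force can be partitioned into pairs with opposite forces.
\end{definition}

In a paired system, $\sum_va_v=\sum_vc_v=0$. Outputs add under disjoint unions. A node of weight $w\ge2$ can be replaced by a directed cycle on $w$ nodes of weight $1$, one of which inherits its force and its arcs. This leaves the output unchanged.

The next definition adapts the combs of~\cite{KLW26} to order systems.

\begin{definition}
Let $\Gamma\subseteq\Z$ be finite and nonempty, and let $L(\lambda)=p+q\lambda$ with $p,q\in\Z$. A paired order system is a \emph{comb} with \emph{contacts} $\Gamma$ and \emph{line} $L$ if its \emph{gap} $G:=g-L$ vanishes on $\Gamma$ and satisfies $G(\lambda)\ge\dist(\lambda,\Gamma)$ for all $\lambda\in\R$.
\end{definition}

Combs with exponentially many contacts need only polynomially many nodes of unit weight. The proof is in Appendix~\ref{app:gadget}.

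\begin{theorem}\label{thm:gadget}
Let $k\ge1$, $K:=k+1$, and $Q:=(15K)^{2K}$. Given positive integers $\mu_1,\dots,\mu_k$ with $\mu_j\ge Q\sum_{i<j}\mu_i$ for all $j$, one can compute in polynomial time a comb, together with its line, that has $\Oh(k^2)$ nodes of unit weight and the contacts $\{\sum_j\sigma_j\mu_j:\sigma\in\{-1,1\}^k\}$.
\end{theorem}

An instance of Partition consists of positive integers $\pi_1,\dots,\pi_k$ in binary and asks whether $\sum_j\sigma_j\pi_j=0$ for some $\sigma\in\{-1,1\}^k$. Adding two combs turns this into a question about one gap. The proof is also in Appendix~\ref{app:gadget}.

\begin{corollary}\label{cor:gap}
From an instance of Partition one can compute in polynomial time a paired order system with unit weights, a line $L$, and an integer $R\ge1$ such that $G:=g-L$ is nonnegative and the following holds. For a yes-instance, $G$ has a zero in $[-R,R]$. For a no-instance, $G\ge1$ on $\R$.
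\end{corollary}

\subsection{Warm-up: equal curvatures}

If large numbers are allowed, an order system translates directly into a contract instance. Every node becomes an activity, and every order constraint becomes an arc of large capacity. The slopes $a_v$ go into the rewards and the constants $c_v$ into the rank function. Up to a shift and a scaling, the marginals of the best response are then the solution of the order system. The proof is in Appendix~\ref{app:equal}.

\begin{theorem}\label{thm:equal}
\textsc{Contract} is NP-complete for cut-based rank functions with binary data, even if $\beta_e=1$ for all $e\in E$.
\end{theorem}

\subsection{Small integer data}

Now both $a_v$ and $c_v$ have to go into the curvatures. Consider a group of activities that shares one unit of capacity. Suppose that the reciprocal curvatures sum to $4$ over its activities of reward $1$, and also to $4$ over those of reward $2$. For $1/12\le\alpha\le1/4$, all its marginals equal $3\alpha/2-1/8$, and the group contributes
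\begin{equation}\label{eq:parabola}
(1-\alpha)\Bigl(\frac32+2\alpha\Bigr)=\frac{49}{32}-2\Bigl(\alpha-\frac18\Bigr)^2
\end{equation}
to the principal's utility. We take one group per node, let groups borrow capacity along arcs, and perturb the two sums. Near $\alpha=1/8$, the utility then reproduces the output of the order system. Put $J:=[1/12+10^{-4},\,1/4-10^{-4}]$. The proof of the following theorem is in Appendix~\ref{app:simulation}.

\begin{theorem}\label{thm:simulation}
Let a paired order system with $\nu$ nodes of unit weight and an integer $Z\ge\max\{\nu,\|a\|_1,\|c\|_1\}$ be given in binary. Let
\[
\Phi(\lambda):=2\nu\lambda^2+\tfrac7{64}\,g(\lambda).
\]
For each class in Theorem~\ref{thm:main}, one can compute in polynomial time an instance of this class, a positive integer $\kappa$, and a rational $0<\varepsilon\le10^{-6}Z^{-4}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
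\item The threshold $\vartheta:=49\kappa\nu/32$ and all numbers in the instance are integers bounded by a fixed polynomial in $n$.
\item For $\alpha\in[0,1]\setminus J$, we have $\UP(\alpha)<\vartheta$.
\item For $\alpha=1/8+\varepsilon^2\lambda\in J$, we have
\[
\Bigl|\frac{\vartheta-\UP(\alpha)}{\kappa\varepsilon^4}-\Phi(\lambda)\Bigr|\le\varepsilon Z^3(1+\lambda^2).
\]
\end{enumerate}
\end{theorem}

It remains to scale and shift the order system so that the sign of $\Phi$ reveals the gap. The proofs of the next two statements are in Appendix~\ref{app:main}.

\begin{proposition}\label{prop:transfer}
Let a paired order system with unit weights, a line $L$, and an integer $R\ge1$ be given, and let $G:=g-L$. For each class in Theorem~\ref{thm:main}, one can compute in polynomial time an instance and a threshold $\vartheta>0$ with polynomially bounded integer data, and an increasing affine map $\xi\mapsto\alpha(\xi)$ that sends $[-R,R]$ into $(0,1)$, such that
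\begin{enumerate}[label=(\alph*)]
\item $\UP(\alpha(\xi))>\vartheta$ if $|\xi|\le R$ and $G(\xi)=0$,
\item $\UP(\alpha(\xi))<\vartheta$ if $\alpha(\xi)\in[0,1]$ and $G(\xi)\ge1$.
\end{enumerate}
\end{proposition}

With Corollary~\ref{cor:gap}, this gives the hardness in Theorem~\ref{thm:main}. Applied to a single comb, it gives a lower bound that needs no complexity assumption.

\begin{corollary}\label{cor:breakpoints}
For every $k\ge1$, each class in Theorem~\ref{thm:main} contains an instance with integer data in which $n$ and all numbers are polynomial in $k$, the utility $\UP$ has at least $2^k$ local maxima, and $\xs$ has at least $2^k-1$ breakpoints.
\end{corollary}

\section{Conclusion and open problems}

The hardness of continuous contract design does not depend on large numbers or on intricate rank functions. It is present for a simple graph, two reward values, and small integer costs. On matroids, it disappears when the rewards are equal or the number of distinct curvatures is bounded.

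Two quantitative questions remain. The running time in Theorem~\ref{thm:few}(iii) has the number of distinct curvatures in its exponent, and we do not know whether the problem on matroids is fixed-parameter tractable in this number. Moreover, our reduction has a large polynomial blow-up, so Corollary~\ref{cor:breakpoints} gives $2^{n^c}$ breakpoints only for a small constant $c>0$. We have not determined the best exponent for polynomially bounded integer data.

\appendix

\section{Omitted proofs for Section~\ref{sec:few}}\label{app:few}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We use a two-parameter version of the method of Eisner and Severance~\cite{ES76} on the rectangle $[0,1]\times[0,1+\max_em_e]$. Every set $S$ defines an affine function $(\alpha,\theta)\mapsto F_{\alpha,\theta}(S)$. Let $H$ be the minimum of all these functions, and let $H_{\mathcal S}$ be the minimum over a family $\mathcal S$.

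Start with $\mathcal S=\{\emptyset\}$. Subdivide the rectangle into the convex polygons on which $H_{\mathcal S}$ is affine, and compute the maximal minimizer of $F_{\alpha,\theta}$ at every vertex. If $H<H_{\mathcal S}$ at some vertex, add the minimizer of one such vertex to $\mathcal S$ and repeat.

We first show that at most $N$ sets are added. The added sets define distinct affine functions. Each of them is a minimizer at a point with $\alpha>0$, because $\emptyset$ is a minimizer for $\alpha=0$. If two added sets had the same pair $(t(S),b(S))$, their functions would differ by a nonzero constant. If they had the same pair $(f(S),b(S))$, their functions would differ by a nonzero multiple of $\alpha$. In both cases one of the two sets would not be a minimizer at any point with $\alpha>0$. Counting these pairs gives the bounds (ii) and (iii). If all rewards equal $\bar m$, then $F_{\alpha,\theta}=f+(\theta-\alpha\bar m)b$. The maximal minimizers of these functions form a chain~\cite{Top78}, which gives (i).

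At termination, $H=H_{\mathcal S}$ at all vertices. As $H$ is concave and $H\le H_{\mathcal S}$, equality holds on the whole rectangle. At an interior point of a polygon, a set is a minimizer exactly if its affine function equals $H$ on that polygon. So the maximal minimizer is constant on the interior, and one minimization finds it.

By Proposition~\ref{prop:facts}(b) and (c), the polygons whose maximal minimizer contains $e$ make up the region between the $\alpha$-axis and the graph of the marginal $\rho_e(\alpha)$ of the best response. We thus obtain $\rho_e$, and hence $\xs_e=(\alpha m_e-\rho_e)/\beta_e$, as an affine function between any two consecutive $\alpha$-coordinates of vertices. On each of these intervals we maximize the quadratic function $\UP$.

Every vertex is the intersection of two lines, each of which is a side of the rectangle or has differences of values of $f$, $t$, and $b$ as coefficients. So all numbers have polynomial bit length.
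\end{proof}

\section{Omitted proofs for Section~\ref{sec:hard}}\label{app:hard}

\subsection{Order systems}

A \emph{flow} is a vector $\varphi\in\R^A_{\ge0}$. We write $\partial\varphi_v$ for its outflow minus its inflow at $v$.

\begin{lemma}\label{lem:order}
Consider an order system with arbitrary real weights $w_v>0$ and a force vector $y\in\R^V$.
\begin{enumerate}[label=(\alph*)]
\item A feasible $u$ is the solution if and only if there is a flow $\varphi$ that vanishes on all arcs $(v,v')$ with $u_v<u_{v'}$ and satisfies
\begin{equation}\label{eq:kkt}
y_v-w_vu_v=\partial\varphi_v\qquad\text{for all }v\in V.
\end{equation}
This flow can be chosen with all entries at most $\sum_v|y_v-w_vu_v|$.
\item For such $u$ and $\varphi$ and every set $U=\{v:u_v\ge\theta\}$ with $\theta\in\R$, no arc leaves $U$, and $\sum_{v\in U}\partial\varphi_v=0$.
\item The solutions $u,u'$ for forces $y,y'$ satisfy $\|u-u'\|_2\le\|y-y'\|_2/\min_vw_v$. In particular, $\|u\|_2\le\|y\|_1/\min_vw_v$. If all weights are at least $1$, the output is Lipschitz with constant $\|a\|_2^2$.
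\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) states the KKT conditions, with multipliers $\varphi$. After cancelling cycles, $\varphi$ decomposes into paths of total value at most $\|\partial\varphi\|_1$. In (b), feasibility excludes arcs that leave $U$, and the arcs that enter $U$ carry no flow. For (c), optimality gives $\sum_v(w_vu_v-y_v)(u'_v-u_v)\ge0$ and the symmetric inequality. Their sum is $\sum_vw_v(u_v-u'_v)^2\le(y-y')^\top(u-u')$, and the Cauchy--Schwarz inequality proves the claim. The solution for $y'=0$ is $0$.
\end{proof}

\subsection{The comb gadget}\label{app:gadget}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}]
We build a comb of total weight $\Oh(k^2)$ and replace its nodes by cycles at the end. Call a node \emph{moving} if $a_v\ne0$.

\emph{Kinks.} For a positive integer $\zeta$ and $\gamma\in\Q$, take two nodes of weight $K$ with the forces $\pm K\zeta(\lambda-\gamma)$, and join them by one arc. The solution is $\pm\zeta(\lambda-\gamma)$ if this vector is feasible, and $0$ otherwise. Depending on the direction of the arc, the output is
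\[
2K\zeta^2\max\{\lambda-\gamma,0\}\qquad\text{or}\qquad2K\zeta^2\min\{\lambda-\gamma,0\}.
\]
We call these systems the \emph{convex} and the \emph{concave kink} at $\gamma$ with parameter $\zeta$.

\emph{The invariant.} We construct levels $j=0,\dots,k$. For level $j$, write $R:=\mu_1+\dots+\mu_j$ and $D:=\|a\|_1$. We maintain the following.
\begin{enumerate}[label=(I\arabic*)]
\item Level $j$ is a comb with the contacts $\Gamma=\{\sum_{i\le j}\sigma_i\mu_i:\sigma\in\{-1,1\}^j\}\subseteq[-R,R]$.
\item It has $2+14j$ moving nodes, each of weight between $K-j$ and $K$.
\item We have $2\le D\le2K(15K)^{2j}$, and $\|y(\lambda)\|_1\le4RD$ for $|\lambda|\le R$.
\end{enumerate}
Level $0$ is the convex kink at $0$ with parameter $1$. With the line $K\lambda$, its gap is $K|\lambda|$, so the invariant holds.

Now let level $j<k$ be given, with solution $u(\cdot)$, output $g$, line $L(\lambda)=p+q\lambda$, and gap $G$. Put $\mu:=\mu_{j+1}$. As $4D\le Q$, we have $\mu\ge4RD\ge2R$. By (I3) and Lemma~\ref{lem:order}(c),
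\begin{equation}\label{eq:small}
|u_v(\lambda')|\le\|y(\lambda')\|_1\le\mu\qquad\text{for }|\lambda'|\le R\text{ and all }v.
\end{equation}
Since $g\ge L$ on $\R$ and $g$ is Lipschitz with constant $D^2$, we also have $|q|\le D^2$.

\emph{The switches.} For $s\in\{-1,1\}$, let $V_s:=\{v:sa_v<0\}$. The system is paired, so $|V_s|=1+7j$ and $\sum_{v\in V_s}|a_v|=D/2$. Put $W:=K+1+7j$ and $\bar a:=2WD$. Then $3\le W\le8K$. For both values of $s$, we change the system as follows.
\begin{itemize}
\item Add a \emph{switch} $z_s$ with weight $K$ and force $s\bar a\lambda$.
\item For every $v\in V_s$, lower the weight of $v$ by $1$ and add two nodes $v^+$ and $v^-$ of weight $1$. The node $v^+$ has the constant force $-\mu|a_v|$ and receives arcs from $v$ and $z_s$. The node $v^-$ has the constant force $\mu|a_v|$ and sends arcs to $v$ and $z_s$.
\end{itemize}
The new system is paired. Let $g^\circ$ be its output.

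\emph{The two windows.} For $\sigma\in\{-1,1\}$, let $I_\sigma:=[\sigma\mu-R,\sigma\mu+R]$. Fix $\lambda=\sigma\mu+\lambda'\in I_\sigma$. We claim that the new solution at $\lambda$ has $u_v=u_v(\lambda')$ on the old nodes, and
\[
u_{z_s}=\frac{s(\bar a\lambda-\sigma\mu D/2)}W,\qquad u_{v^+}=\max\{u_v,u_{z_s}\},\qquad u_{v^-}=\min\{u_v,u_{z_s}\}\qquad(v\in V_s).
\]
This vector is feasible. Fix $s$ and put $\tau:=s\sigma$. As $\sigma\lambda\ge\mu/2$ and $D\ge2$,
\[
\tau u_{z_s}\ge\frac{(\bar a-D)\mu}{2W}=\frac{2W-1}{2W}\,D\mu\ge\mu .
\]
By \eqref{eq:small}, for every $v\in V_s$ the node $v^{\tau}$ therefore has the value of $z_s$, and $v^{-\tau}$ has the value of $v$. We say that they are \emph{attached} to $z_s$ and to $v$, respectively.

Keep the old flow at $\lambda'$. On the arc between $v^+$ and the node to which it is attached, send $\mu|a_v|+u_{v^+}$. On the corresponding arc of $v^-$, send $\mu|a_v|-u_{v^-}$. Both amounts are nonnegative, since $|a_v|\ge1$, $u_{v^+}\ge u_v\ge-\mu$, and $u_{v^-}\le u_v\le\mu$. Equation \eqref{eq:kkt} now holds at $v^+$ and $v^-$. At every other node it suffices to check the sum of its equation and those of the nodes attached to it, in which the new flows cancel.
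\begin{itemize}
\item For $v\in V_s$, the attached node restores the old weight and adds the force $\tau\mu|a_v|=-\sigma\mu a_v$. This turns $y_v(\lambda)$ into $y_v(\lambda')$, so the sum is the old equation at $\lambda'$.
\item For $z_s$, the total weight is $W$, and the total force is $s\bar a\lambda-\tau\mu D/2=Wu_{z_s}$.
\item An old node that is not moving has a constant force, so its equation is the old one.
\end{itemize}
By Lemma~\ref{lem:order}(a), this proves the claim.

The two switches contribute $4D\bar a\lambda-2\sigma\mu D^2$ to the output. With $L^\circ(\lambda):=p+(q+4D\bar a)\lambda$ and $\Delta:=\mu(q+2D^2)$, we obtain
\begin{equation}\label{eq:windows}
g^\circ(\lambda)-L^\circ(\lambda)=G(\lambda-\sigma\mu)-\sigma\Delta\qquad\text{for }\lambda\in I_\sigma.
\end{equation}
On all of $\R$, the function $g^\circ-L^\circ$ is Lipschitz with constant $(D^2+2\bar a^2)+(D^2+4D\bar a)\le3\bar a^2$, as $\bar a\ge6D$.

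\emph{The correction.} Let $\Lambda:=2K\bar a^2\ge3\bar a^2+1$ and
\[
\psi(\lambda):=\min_{\sigma\in\{-1,1\}}\bigl(\sigma\Delta+\Lambda\dist(\lambda,I_\sigma)\bigr).
\]
We have $|\Delta|\le3\mu D^2<\Lambda(\mu-R)$. So the two terms of the minimum agree only at $\Delta/\Lambda$, which lies between the windows, and $\psi=\sigma\Delta$ on $I_\sigma$. From left to right, $\psi$ has the slopes $-\Lambda,0,\Lambda,-\Lambda,0,\Lambda$.

Add six kinks with parameter $\bar a$ as new components: a convex kink at each of the four points $\pm\mu\pm R$, counted with multiplicity, and two concave kinks at $\Delta/\Lambda$. Their total output is
\[
\psi(\lambda)+3\Lambda\lambda+\Lambda(\mu+R)-\Delta .
\]
The resulting system is level $j+1$, and its line is $L^\circ(\lambda)+3\Lambda\lambda+\Lambda(\mu+R)-\Delta$. Its gap is thus $G'=g^\circ-L^\circ+\psi$.

Let $\Gamma':=(\Gamma-\mu)\cup(\Gamma+\mu)$. By \eqref{eq:windows}, $G'(\lambda)=G(\lambda-\sigma\mu)$ on $I_\sigma$. So $G'$ vanishes on $\Gamma'$ and is at least $\dist(\cdot,\Gamma')$ on both windows. For an arbitrary $\lambda$, let $\sigma$ attain the minimum in $\psi(\lambda)$, and let $\bar\lambda$ be the point of $I_\sigma$ nearest to $\lambda$. Then $\psi(\lambda)=\psi(\bar\lambda)+\Lambda|\lambda-\bar\lambda|$, and hence
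\[
G'(\lambda)\ge G'(\bar\lambda)+(\Lambda-3\bar a^2)|\lambda-\bar\lambda|\ge\dist(\bar\lambda,\Gamma')+|\lambda-\bar\lambda|\ge\dist(\lambda,\Gamma').
\]
This proves (I1).

\emph{Sizes.} The step adds $14$ moving nodes of weight $K$, which gives (I2). As $\bar a\le16KD$ and $K\ge2$, the new value of $\|a\|_1$ is $D'=D+(2+12K)\bar a\le(15K)^2D$. Let $|\lambda|\le R':=R+\mu$. By \eqref{eq:small}, the old nodes and the nodes $v^\pm$ contribute at most $(\mu+R'D)+2\mu D\le4R'D$ to $\|y(\lambda)\|_1$. The force of each new moving node has its zero in $[-R',R']$, so these nodes contribute at most $2R'(D'-D)$. This gives (I3).

Each step adds weight $\Oh(k)$. The integers $D$, $\bar a$, $\Lambda$, $q$, $\Delta$, and $p$ have $\Oh(k\log K+\log\mu_k)$ bits at every level, and each force arises from such integers by a constant number of arithmetic operations. So the construction takes polynomial time.
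\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
We follow the two-comb encoding of~\cite{KLW26}. Let $\Pi:=1+\sum_j\pi_j$, $\mu'_j:=\Pi(2Q)^j$, and $\mu_j:=\mu'_j+\pi_j$. Since $\sum_{i<j}\mu_i\le2\Pi(2Q)^{j-1}=\mu'_j/Q$, Theorem~\ref{thm:gadget} applies to both sequences. Take the disjoint union of the two combs, the sum of their lines, and $R:=\sum_j\mu_j$. The gaps add. So $G$ is nonnegative and vanishes at every common contact. If there is no common contact, then $G\ge1$, because the two contact sets consist of integers.

A common contact is a solution of $\sum_j\sigma_j\pi_j=\sum_j(\sigma'_j-\sigma_j)\mu'_j$ with $\sigma,\sigma'\in\{-1,1\}^k$. The left-hand side has absolute value less than $\Pi$, and $\Pi$ divides the right-hand side. So a common contact yields a solution $\sigma$ of Partition. Conversely, a solution $\sigma$ gives a common contact with $\sigma'=\sigma$.
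\end{proof}

\subsection{Membership in NP and equal curvatures}\label{app:equal}

\begin{lemma}\label{lem:np}
\textsc{Contract} belongs to NP for graphic matroids, transversal matroids, and cut-based rank functions.
\end{lemma}

\begin{proof}
The certificate is an optimal share $\alpha$ as in Proposition~\ref{prop:facts}(d), together with $x=\xs(\alpha)$. Let $S'\subsetneq S$ be consecutive level sets of $x$, where $S'$ may be empty. Both are tight, so the activities in $S\setminus S'$ have the marginal $(\alpha\,t(S\setminus S')-f(S)+f(S'))/b(S\setminus S')$. Activities in no level set have marginal $0$. Hence $x$ has polynomial bit length. The verifier checks $x\in P(f)$ by submodular minimization, then the conditions of Proposition~\ref{prop:facts}(a), and finally $(1-\alpha)m^\top x\ge\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
By Lemma~\ref{lem:np}, it suffices to reduce from Partition, which is NP-complete~\cite{GJ79}. Take the system, the line $p+q\lambda$, and the number $R$ of Corollary~\ref{cor:gap}. Let $\nu:=|V|$, and let $Z$ be the least integer that is at least $\nu$, $\|a\|_1$, $\|c\|_1$, $|p|$, and $|q|$. Put
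\[
m_0:=10^3Z^4,\quad C:=4800\nu Z^6,\quad\Omega:=m_0^2+\|a\|_2^2-q,\quad\eta:=\frac1{8\Omega R^2},\quad\alpha_0:=\frac{\Omega-C+\eta p}{2\Omega+q}.
\]
Then $1/2-\alpha_0=(C+q/2-\eta p)/(2\Omega+q)$ lies in $(0,1/100)$.

The activities are the nodes of $V$ and one further activity $0$, all with curvature $1$. Node $v$ has the reward $800Z^3+a_v$ and the weight $\omega_v:=6Z^3+\alpha_0a_v-\eta c_v$. Every arc of $A$ has capacity $4Z^2$. Activity $0$ is isolated and has reward and weight $m_0$. As $\omega_v\ge4Z^3$, this defines a rank function.

Let $\alpha=\alpha_0+\eta\lambda\in[1/100,1]$, and let $u$ and $\varphi$ be the solution and the flow at $\lambda$. We have $\eta\|y(\lambda)\|_1\le2Z$, so Lemma~\ref{lem:order} gives $\eta|u_v|\le2Z$ and $\eta\varphi\le4Z^2$. Set
\[
x_0:=\alpha m_0,\qquad x_v:=\omega_v+\eta\,\partial\varphi_v=6Z^3+\alpha a_v-\eta u_v\quad(v\in V).
\]
The flow $\eta\varphi$ respects the capacities, so $x\in P(f)$. Activity $0$ has marginal $0$, and $v$ has the marginal $800Z^3\alpha-6Z^3+\eta u_v\ge0$. The level sets are tight by Lemma~\ref{lem:order}(b). Hence $x=\xs(\alpha)$.

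We have $\sum_va_v=0$, and $\sum_vu_v=0$ by \eqref{eq:kkt}. With the choice of $\alpha_0$, this gives
\[
r(\alpha)=C+\alpha\bigl(m_0^2+\|a\|_2^2\bigr)-\eta g(\lambda)=\Omega(1-2\alpha_0+\alpha)-\eta G(\lambda).
\]
For $\vartheta:=\Omega(1-\alpha_0)^2-\Omega\eta^2R^2$, it follows that
\[
\UP(\alpha)=\vartheta+\Omega\eta^2(R^2-\lambda^2)-(1-\alpha)\eta\,G(\lambda).
\]
If $|\lambda|\le R$, then $|\alpha-\alpha_0|\le1/8$, so this formula applies. A zero of $G$ in $[-R,R]$ thus gives $\UP\ge\vartheta$.

Now suppose that $G\ge1$. Shares $\alpha\ge1/100$ with $|\lambda|>R$ have $\UP(\alpha)<\vartheta$. Those with $|\lambda|\le R$ have $\UP(\alpha)\le\vartheta+\eta/8-3\eta/8<\vartheta$. For $\alpha<1/100$, Proposition~\ref{prop:facts}(a) gives $\UP(\alpha)\le\|m\|_2^2/100\le m_0^2/50<\vartheta$.

Multiplying all rewards and ranks by a common denominator makes the data integral and multiplies $\UP$ by the square of this factor.
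\end{proof}

\subsection{Simulating an order system with small integers}\label{app:simulation}

\begin{lemma}\label{lem:fractions}
Let $M$ be the product of the first $\ell$ primes, and let $x\in[1/2,4]$ with $M^4x\in\Z$. In time polynomial in $\ell$, one can compute a list of at least $\ell$ positive integers whose reciprocals sum to $x$. The length and the entries of the list are polynomial in $\ell$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_\ell=\Oh(\ell^2)$ be these primes. The Chinese remainder theorem gives integers $k_0,\dots,k_\ell$ with $2\ell x=k_0+\sum_{i\ge1}k_i/p_i^4$ and $0\le k_i<p_i^4$ for $i\ge1$. As $\ell\le2\ell x\le8\ell$, we have $0<k_0\le8\ell$. List $k_0$ copies of $2\ell$ and $k_i$ copies of $2\ell p_i^4$ for each $i\ge1$. Every entry is at least $2\ell$, so there are at least $\ell$ entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
Let $\ell:=\lceil\log_2(10^6Z^4)\rceil$ and $\varepsilon:=1/M$, with $M\ge2^\ell$ as in Lemma~\ref{lem:fractions}. We first define groups of activities and a candidate response. We then show, for each class, that this response is optimal, and finally we compute its reward.

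\emph{The groups.} Round each $c_v$ toward zero to a multiple $\hat c_v$ of $\varepsilon$. This preserves pairs, so $\sum_v\hat c_v=0$. Define
\[
b_v:=8-\varepsilon a_v+8\varepsilon^3\hat c_v,\qquad b_v^{(1)}:=\frac{b_v}2-\varepsilon a_v,\qquad b_v^{(2)}:=\frac{b_v}2+\varepsilon a_v .
\]
These numbers differ from $8$, $4$, and $4$ by at most $2\varepsilon Z$. As $M$ is even, they are multiples of $\varepsilon^4$. The group $E_v$ of a node $v$ consists of the following activities.
\begin{itemize}
\item There are $\nu$ activities with reward $1$ and curvature $\nu$. To each arc leaving $v$ we assign a different one of them, called its \emph{link}.
\item There are three activities with reward $2$ and curvature $1$.
\item There are further activities with reward $1$ whose reciprocal curvatures sum to $b_v^{(1)}-1$, and further activities with reward $2$ whose reciprocal curvatures sum to $b_v^{(2)}-3$. Lemma~\ref{lem:fractions} provides their curvatures.
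\end{itemize}
Thus $b(E_v)=b_v$ and $t(E_v)=\frac32b_v+\varepsilon a_v$. Since $\sum_vb_v^{(1)}=\sum_vb_v^{(2)}=4\nu$, summing over all groups gives
\begin{equation}\label{eq:moments}
\sum_e\frac{m_e}{\beta_e}=12\nu,\qquad\sum_e\frac{m_e^2}{\beta_e}=20\nu .
\end{equation}

\emph{The candidate response.} Fix $\alpha=1/8+\varepsilon^2\lambda\in J$. Let $\hat u$ and $\varphi$ be the solution and the flow on the digraph $(V,A)$ for the weights $b_v\in[7,9]$ and the forces $\hat y:=a\lambda+\hat c$. Set
\[
\rho_v:=\frac{3\alpha}2-\frac18+\varepsilon^3\hat u_v,\qquad x_e:=\frac{\alpha m_e-\rho_v}{\beta_e}\quad(e\in E_v).
\]
All activities of $E_v$ then have the marginal $\rho_v$. By the definition of $b_v$ and by \eqref{eq:kkt},
\begin{equation}\label{eq:load}
x(E_v)=\alpha\varepsilon a_v+\frac{b_v}8-\varepsilon^3b_v\hat u_v=1+\varepsilon^3(\hat y_v-b_v\hat u_v)=1+\varepsilon^3\partial\varphi_v .
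\end{equation}
As $\varepsilon^2|\lambda|\le1/8$, we have $\varepsilon^3\|\hat y\|_1\le\varepsilon Z$. Lemma~\ref{lem:order} gives $\varepsilon^3|\hat u_v|\le\varepsilon Z/7\le10^{-6}$ and $\varepsilon^3\varphi\le3\nu\varepsilon Z$. With the definition of $J$, we obtain
\begin{equation}\label{eq:ranges}
\rho_v>0,\qquad10^{-5}\le\alpha-\rho_v\le\frac1{12},\qquad\frac16\le2\alpha-\rho_v\le\frac14,\qquad\varepsilon^3\varphi\le\frac{10^{-5}}\nu .
\end{equation}
In particular, $0<x_e\le1/4$ for all $e$, and the effort on the link of an arc $(v,v')$ is at least $\varepsilon^3\varphi_{vv'}$.

Every level set of $x$ is a union $E_U:=\bigcup_{v\in U}E_v$ over an upper level set $U$ of $\hat u$. By Lemma~\ref{lem:order}(b) and \eqref{eq:load},
\begin{equation}\label{eq:levels}
\text{no arc leaves }U,\qquad\text{and}\qquad x(E_U)=|U|.
\end{equation}
Let $h:=32\nu\max_v|E_v|$.

\emph{Graphic matroids.} The vertices are a root $o$ and the pairs $(v,i)\in V\times\Z_h$. Number the activities of each group $E_v$ by $j(e)=0,\dots,|E_v|-1$, such that number $0$ has reward $2$ and curvature $1$. Every $e\in E_v$ has $h$ copies, each with the reward and the curvature of $e$. Copy $i$ is an edge whose \emph{tail} is $(v,i)$ and whose \emph{head} is
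\[
\begin{cases}
o&\text{if }j(e)=0,\\
(v',i+j(e))&\text{if $e$ is the link of }(v,v'),\\
(v,i+j(e))&\text{otherwise.}
\end{cases}
\]
Since $j(e)<h/2$, there are no loops, edges with the same tail have different heads, and no two edges are opposite. So the underlying undirected graph is simple.

Give every copy of $e$ the effort $x_e$. By the description of the forest polytope~\cite[Chapter~50]{Sch03}, this vector is feasible if the edges inside each nonempty vertex set $X$ carry at most $|X|-1$. Charge the effort of every edge to its tail, except that a copy of the link of $(v,v')$ charges the part $\varepsilon^3\varphi_{vv'}$ to its head. By \eqref{eq:load}, every vertex other than $o$ is charged exactly $1$, and $o$ is charged nothing. This settles the case $o\in X$.

Now let $o\notin X$. By \eqref{eq:ranges}, at least $1/6$ of the charge of each vertex comes from its edge to $o$. So the edges inside $X$ carry at most $5|X|/6$, which is at most $|X|-1$ for $|X|\ge6$. For $|X|\le5$, they carry at most $\frac14\binom{|X|}2\le|X|-1$, because the graph is simple.

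For $U$ as in \eqref{eq:levels}, the copies of $E_U$ lie inside $(U\times\Z_h)\cup\{o\}$. They have rank at most $h|U|$ and total effort $h|U|$, so they form a tight set. By Proposition~\ref{prop:facts}(a), our vector is the best response. We put $\kappa:=h$.

\emph{Transversal matroids.} Use the same edges as activities. The machines are the vertices other than $o$, and an edge is eligible for those of its endpoints that are machines. Every forest is independent: root each tree, at $o$ if possible, and assign each edge to its endpoint farther from the root. So the vector above is feasible. The copies of $E_U$ can use only the $h|U|$ machines in $U\times\Z_h$, so the level sets are tight. The best response is therefore the same, and again $\kappa:=h$.

\emph{Cut-based functions.} Here we use one copy of each group. In $E_v$, merge the three activities with reward $2$ and curvature $1$ into a \emph{hub} with reward $2$ and curvature $1/3$, whose effort is the sum of theirs. This preserves the marginals, the reward, and \eqref{eq:moments}. Node $v$ owns the following machines, of total capacity $1$.
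\begin{itemize}
\item For every $e\in E_v$ other than the hub, one machine serves $e$ and the hub. Its capacity is $1/(12\beta_e)$ if $m_e=1$ and $1/(4\beta_e)$ if $m_e=2$, rounded up to a multiple of $1/h$.
\item For every arc $(v',v)$, one machine of capacity $1/(8\nu)$ serves the hubs of $v'$ and $v$.
\item One machine with the remaining capacity serves only the hub of $v$.
\end{itemize}
The machines of the first kind have total capacity at most $b_v^{(1)}/12+(b_v^{(2)}-3)/4+1/32<3/4$, and those of the second kind at most $1/8$. So the remainder is positive.

Let $f(S)$ be the total capacity of the machines that serve some activity of $S$. This is a rank function. It is cut-based, because a machine serving $e$ and $e'$ can be represented by an arc $(e,e')$ and an equal weight on $e'$, and a machine serving one activity by a weight.

To see that $x$ is feasible, run every activity other than a hub on its own machine. For each arc $(v,v')$, give $\varepsilon^3\varphi_{vv'}$ of the machine of this arc to the hub of $v$. Both are possible by \eqref{eq:ranges}. Give all remaining capacity owned by a node to its hub. Then $E_v$ receives $1+\varepsilon^3\partial\varphi_v$ in total, so by \eqref{eq:load} the hub receives exactly its effort. If no arc leaves $U$, all machines that serve $E_U$ are owned by nodes of $U$. Hence the level sets are tight by \eqref{eq:levels}, and $x$ is the best response.

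Finally, multiply the ranks by $h$, the rewards by $3h$, and the curvatures by $3$. All data become integers. The agent's new objective at $hx'$ is $3h^2$ times the old objective at $x'$. So the best response is multiplied by $h$ and the induced reward by $\kappa:=3h^2$.

\emph{Parts (a) and (b).} In all three cases, $\kappa$ is a multiple of $32$. The number of activities is at least $\nu+\ell$, and it is polynomial in $\nu+\ell$, as are $\kappa$ and all data. This proves (a) and the bound on the running time.

For every share, Proposition~\ref{prop:facts}(a) and \eqref{eq:moments} give $r(\alpha)\le20\kappa\nu\alpha$. Also, $r(\alpha)\le f(E)\max_em_e\le2\kappa\nu$. To the left of $J$ we have $20\alpha(1-\alpha)<1.53$, and to the right of $J$ we have $2(1-\alpha)<1.53$. As $1.53<49/32$, this proves (b).

\emph{Part (c).} Let $\alpha\in J$. Summing \eqref{eq:kkt} gives $\sum_vb_v\hat u_v=\sum_v\hat y_v=0$, so $\sum_vt(E_v)\hat u_v=\varepsilon\,a^\top\hat u$. With \eqref{eq:moments},
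\[
\frac{r(\alpha)}\kappa=20\nu\alpha-\sum_vt(E_v)\rho_v=\nu\Bigl(\frac32+2\alpha\Bigr)-\varepsilon^4a^\top\hat u .
\]
By \eqref{eq:parabola}, it follows that
\begin{equation}\label{eq:exact}
\frac{\vartheta-\UP(\alpha)}{\kappa\varepsilon^4}=2\nu\lambda^2+\Bigl(\frac78-\varepsilon^2\lambda\Bigr)a^\top\hat u .
\end{equation}
It remains to compare $\hat u$ with the solution $u(\lambda)$ of the given system. By Lemma~\ref{lem:order}(a), the vector $8\hat u$ is the solution for unit weights and the forces $\hat y_v-(b_v-8)\hat u_v$. Lemma~\ref{lem:order}(c) gives first $\|\hat u\|_2\le Z(1+|\lambda|)/7$ and then
\[
\|8\hat u-u(\lambda)\|_2\le\varepsilon\sqrt\nu+2\varepsilon Z\|\hat u\|_2\le2\varepsilon Z^2(1+|\lambda|).
\]
So the right-hand side of \eqref{eq:exact} differs from $\Phi(\lambda)$ by at most
\[
\tfrac7{32}\,\varepsilon Z^3(1+|\lambda|)+\tfrac17\,\varepsilon^2Z^2|\lambda|(1+|\lambda|)\le\tfrac12\,\varepsilon Z^3(1+|\lambda|)^2\le\varepsilon Z^3(1+\lambda^2).\qedhere
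\]
\end{proof}

\subsection{Calibration and strong NP-completeness}\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $L(\lambda)=p+q\lambda$, and put
\[
\nu:=|V|+2,\qquad T:=8\nu R,\qquad\lambda_0:=-\frac{7(T^2q+2)}{256\nu}.
\]
Replace every force $y_v(\lambda)$ by $Ty_v(\lambda-\lambda_0)$. Add two isolated nodes of weight $1$ with the forces $\pm(\lambda-\gamma)$, for a rational $\gamma$ chosen below. The new system is paired and has $\nu$ nodes. Its output is $T^2g(\lambda-\lambda_0)+2(\lambda-\gamma)$.

Substitute $\lambda=\lambda_0+\xi$ and $g=L+G$ in its function $\Phi$. The terms that are linear in $\xi$ cancel by the choice of $\lambda_0$, and the constant term is a nonconstant affine function of $\gamma$. So we can choose $\gamma$ such that
\[
\Phi(\lambda_0+\xi)=2\nu(\xi^2-R^2)-1+7\nu^2R^2\,G(\xi).
\]
Apply Theorem~\ref{thm:simulation} to the new system, with the least admissible $Z\ge2+2\lambda_0^2+2R^2$. Let $\alpha(\xi):=1/8+\varepsilon^2(\lambda_0+\xi)$. For $|\xi|\le R$ we have $|\lambda_0+\xi|\le Z$, so $\alpha(\xi)\in J$. The error in Theorem~\ref{thm:simulation}(c) is at most $10^{-6}(1+2\lambda_0^2+2\xi^2)/Z$. This is less than $1$ for $|\xi|\le R$, and less than $1+\xi^2$ for all $\xi$.

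If $|\xi|\le R$ and $G(\xi)=0$, then $\Phi(\lambda_0+\xi)\le-1$, which gives (a). If $G(\xi)\ge1$, then $\Phi(\lambda_0+\xi)\ge1+2\nu\xi^2$. This gives (b) for $\alpha(\xi)\in J$, and Theorem~\ref{thm:simulation}(b) covers the other shares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP is Lemma~\ref{lem:np}. Given an instance of Partition, apply Corollary~\ref{cor:gap} and then Proposition~\ref{prop:transfer}. This takes time polynomial in the binary length of the instance and produces polynomially bounded integer data. For a yes-instance, some share has $\UP>\vartheta$. For a no-instance, every share in $[0,1]$ equals $\alpha(\xi)$ for some $\xi$ with $G(\xi)\ge1$, so $\UP<\vartheta$ throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:breakpoints}]
Apply Theorem~\ref{thm:gadget} with $\mu_j:=(2Q)^j$, and then Proposition~\ref{prop:transfer} with $R:=\sum_j\mu_j$. The contacts are $2^k$ distinct even integers, and at their shares $\UP>\vartheta$. Between two consecutive contacts lies an odd integer, where $G\ge1$ and hence $\UP<\vartheta$. Moreover, $\UP(0)=\UP(1)=0$. So $\UP$ has at least $2^k$ local maxima and takes the value $\vartheta$ at least $2^{k+1}$ times. On an affine piece of $\xs$, the utility is $1-\alpha$ times an affine function, so it takes the value $\vartheta>0$ at most twice. Hence there are at least $2^k$ pieces.
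\end{proof}

\end{document}
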